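\documentclass[a4paper]{amsart}
\usepackage[text={5.2in,8in},centering]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\mathbf}
\newcommand{\D}{\mathbb}
\newcommand{\BL}{\boldsymbol{\varLambda}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mom}[2]{\langle#1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of multi-particle localization]
{A short proof of Anderson localization\\ for a multi-particle alloy-type model}
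\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boutet de Monvel,
Chulaevsky, Stollmann and Suhov on exponential localization, near the lower
edge of the spectrum, for $N$ interacting particles in $\D{R}^d$ in an
alloy-type potential with H\"older-continuous amplitude distribution. The
multi-particle multi-scale analysis is replaced by one recursive inequality for
one sequence of numbers. These numbers are moments of the Green function whose
order decreases with the length scale and with the number of particles.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction. The $N$-particle Hamiltonian and the main result}
\label{sec:intro}

\subsection{The model}

We study $N$ quantum particles in $\D{R}^d$ which interact with each other and
move in a common random field. Their Hamiltonian is the operator
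\begin{equation}\label{eq:H}
\B{H}^{(N)}(\omega)=-\tfrac12\B{\Delta}+U(\B{x})+\B{V}(\B{x};\omega),
\qquad
\B{V}(\B{x};\omega)=\sum_{j=1}^N V(x_j;\omega),
\end{equation}
in $L^2(\D{R}^{Nd})$, where $\B{x}=(x_1,\dots,x_N)$. The interaction $U$ is
bounded and has finite range, and $V$ is of alloy type; see subsections
\ref{ssec:U} and \ref{ssec:V}.

On the lattice, multi-particle localization was proved by Chulaevsky and Suhov
\cite{CS09} with the Multi-Scale Analysis (MSA), and by Aizenman and Warzel
\cite{AW09} with the Fractional Moment Method (FMM). For the model
\eqref{eq:H} it is due to Boutet de Monvel, Chulaevsky, Stollmann and Suhov
\cite{BCSS}; see also \cite{CBS11,E17}. Their proof is a variable-energy MSA,
with a double induction in the scale and in the number of particles.

Three other approaches have appeared since. Klein and Nguyen \cite{KN15}
extended the bootstrap MSA to this model and removed the covering condition.
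Fauser and Warzel \cite{FW15} adapted the FMM, for amplitudes with a bounded
density. Chulaevsky \cite{C14} used the simpler fixed-energy MSA (cf.\
\cite{C08}), but his passage to eigenfunctions requires a regular density and
bump functions that add up to a constant. These works also obtain dynamical
localization or allow interactions of infinite range. Our only aim is a simple
proof of the theorem of \cite{BCSS}.

\subsection{Basic notation}

The integers $N\ge2$ and $d\ge1$ are fixed. We also consider systems of
$n\le N$ particles, with Hamiltonians $\B{H}^{(n)}$ of the form \eqref{eq:H},
and usually omit the index $n$. The symbol $\abs{\,\cdot\,}$ denotes the
max-norm, except that gradients are measured in the Euclidean norm. The symbol
$\norm{\,\cdot\,}$ denotes $L^2$-norms and operator norms.

A \emph{box} is an open cube with an integer radius $L\ge1$ and a centre
$\B{u}\in\D{Z}^{nd}$:
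\[
\BL_L(\B{u})=\{\B{x}\in\D{R}^{nd}:\abs{\B{x}-\B{u}}<L\}
=\varLambda_L(u_1)\times\dots\times\varLambda_L(u_n).
\]
Boxes of radius one are \emph{cells}: $\B{C}(\B{u})=\BL_1(\B{u})$,
$C(u)=\varLambda_1(u)$. For $\BL=\BL_L(\B{u})$ with $L\ge2$ we put
$\BL^{\out}=\BL\setminus\BL_{L-1}(\B{u})$, we write $\B{H}_{\BL}$ for the
restriction of $\B{H}$ to $\BL$ with Dirichlet boundary conditions, and we set
$\B{G}_{\BL}(z)=(\B{H}_{\BL}-z)^{-1}$.

Constants denoted by $C$ may change from line to line. They depend only on the
model, and never on a box, an energy, or the parameters $L_0$, $\eta$, $k$
introduced below.

\subsection{Interaction potential}\label{ssec:U}

For $\B{x}\in\D{R}^{nd}$, $n\le N$, let
\[
U(\B{x})=\sum_{l=1}^n\ \sum_{1\le i_1<\dots<i_l\le n}
\varPhi^{(l)}(x_{i_1},\dots,x_{i_l}).
\]
Here $\varPhi^{(1)}$ is a deterministic external potential. No symmetry or
periodicity is assumed. We require the following.
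\begin{itemize}
\item[\textbf{(I1)}] \emph{Boundedness and nonnegativity}:
$0\le\varPhi^{(l)}\le\mathrm{u}_0<\infty$ for all $l$.
\item[\textbf{(I2)}] \emph{Finite range}: there is $\mathrm{r}_0<\infty$ such
that $U(\B{x})=U(\B{x}')+U(\B{x}'')$ whenever $\B{x}$ splits into
sub-configurations $\B{x}'=(x_i)_{i\in\mathcal J}$ and
$\B{x}''=(x_j)_{j\notin\mathcal J}$ with $\abs{x_i-x_j}>\mathrm{r}_0$ for all
$i\in\mathcal J$, $j\notin\mathcal J$.
\end{itemize}

\begin{remark}\label{rem:range}
The finite-range condition printed in \cite{BCSS} says that $\varPhi^{(l)}$,
$l\ge2$, vanishes when one particle is far from all the others. This implies
(I2) for two- and three-body forces, but taken literally it lets two distant
pairs interact through $\varPhi^{(4)}$. The proof in \cite{BCSS} uses (I2), in
its Eqn (5.1), and the companion paper \cite{CBS10} restates the assumption of
\cite{BCSS} in the form (I2). We follow this reading. Interactions that violate
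(I2) are covered by neither proof.
\end{remark}

\subsection{External field potential}\label{ssec:V}

The random field is
\[
V(x;\omega)=\sum_{s\in\D{Z}^d}\mathrm{V}_s(\omega)\,\varphi_s(x-s),
\]
with independent, identically distributed amplitudes $\mathrm{V}_s$ and
nonrandom bump functions $\varphi_s$. The assumptions are those of \cite{BCSS}.
\begin{itemize}
\item[\textbf{(E1)}] $\mathrm{V}_s$ is bounded and
$\operatorname{ess\,inf}\mathrm{V}_s=0$.
\item[\textbf{(E2)}] \emph{H\"older continuity}: there are $a,b>0$ such that
$\D{P}\{\mathrm{V}_s\in J\}\le a\epsilon^b$ for every interval $J$ of length
$\epsilon<1$. We may assume $b\le1$.
\item[\textbf{(E3)}] $\varphi_s\ge0$, $\diam\supp\varphi_s\le R$, and
$\sup_x\sum_s\varphi_s(x-s)<\infty$.
\item[\textbf{(E4)}] \emph{Covering condition}:
$\sum_{s\in\varLambda_L(u)\cap\D{Z}^d}\varphi_s(x-s)\ge1$ for every box
$\varLambda_L(u)$ and every $x\in\varLambda_L(u)$.
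\end{itemize}
Taking $L=1$ in (E4) gives $\varphi_s\ge1$ on $C(0)$, so that
$\supp\varphi_s\subset[-R,R]^d$. Consequently,
\begin{equation}\label{eq:local}
\B{H}_{\BL_L(\B{u})}\ \text{depends only on the $\mathrm{V}_s$ with }
s\in\textstyle\bigcup_j\varLambda_{L+R}(u_j).
\end{equation}

\subsection{Main result}

Set $\B{H}_0^{(n)}=-\frac12\B{\Delta}+U$ and $E^0=\inf\sigma(\B{H}_0^{(N)})$.

\begin{theorem}\label{thm:main}
Assume {\rm(I1)--(I2)} and {\rm(E1)--(E4)}. There are nonrandom $\eta^*>0$ and
$m^*>0$ such that the following holds almost surely, with
$I=[E^0,E^0+\eta^*]$.
\begin{enumerate}[\rm(i)]
\item The spectrum of $\B{H}^{(N)}(\omega)$ in $I$ is pure point.
\item Every eigenfunction $\psi$ of $\B{H}^{(N)}(\omega)$ with eigenvalue in
$I$ satisfies
\[
\norm{\one_{\B{C}(\B{u})}\psi}\le c(\psi,\omega)\,\ee^{-m^*\abs{\B{u}}},
\qquad\B{u}\in\D{Z}^{Nd},
\]
with $c(\psi,\omega)<\infty$.
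\item The spectrum in $I$ is non-empty, and in fact contains $E^0$, provided
that $\inf\sigma(\B{H}_0^{(1)})$ lies in the essential spectrum of
$\B{H}_0^{(1)}$. This is the case, for example, when $\varPhi^{(1)}$ is zero or
periodic.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:nonempty}
This is \cite[Theorem 1.5]{BCSS}, except that non-emptiness is asserted there
with no condition on $\varPhi^{(1)}$. Some condition is needed. Take
$\varPhi^{(l)}=0$ for $l\ge2$ and
$\varPhi^{(1)}=w\one_{\D{R}^d\setminus C(0)}$ with $w>w_0:=1+d\pi^2/8$.
Multiply $\varphi_0$ by a large constant, so that with positive probability
$V\ge w$ on $C(0)$. On this event $\B{H}^{(N)}\ge Nw$, whereas $E^0\le Nw_0$.
Almost sure non-emptiness therefore fails for all small $\eta^*$, and requires
$E^0+\eta^*\ge Nw$.

Such a large $\eta^*$ cannot be intended. With positive probability $V\le1$ on
$C(0)$, and then $\B{H}^{(1)}$ has a bound state of energy at most $w_0$.
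Placing $N-1$ particles in this state, we would deduce from (i) that
$\B{H}^{(1)}-w$ has pure point spectrum below $w-w_0$. But $\B{H}^{(1)}-w$ is
a compactly supported perturbation of the one-particle alloy-type Hamiltonian,
and $w$, $d$ and the strength of the disorder are arbitrary. This would
contradict the extended states expected for $d\ge3$.

Assertions (i) and (ii) are proved for every $\varPhi^{(1)}$ allowed by (I1).
\end{remark}

\subsection{On the method of proof}

The object to be estimated is the norm of the resolvent between the centre and
the boundary of a box $\BL=\BL_L(\B{u})$:
\[
g_L(\B{u};z)=\norm{\one_{\B{C}(\B{u})}\B{G}_{\BL}(z)\one_{\BL^{\out}}},
\qquad z\in\D{C}.
\]
We put $g_L(\B{u};z)=\norm{\B{G}_{\BL}(z)}=\infty$ if
$z\in\sigma(\B{H}_{\BL})$. For a random variable $X\ge0$ and $0<\tau\le1$,
write $\mom{X}{\tau}=(\D{E}X^\tau)^{1/\tau}$. This quantity is nondecreasing
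in $\tau$ and multiplicative for independent variables. Moreover,
\begin{align}
\mom{X_1\cdots X_p}{\tau}&\le\mom{X_1}{\tau_1}\cdots\mom{X_p}{\tau_p}
\quad\text{if }\ \tau^{-1}\ge\tau_1^{-1}+\dots+\tau_p^{-1},\label{eq:holder}\\
\mom{X_1+\dots+X_p}{\tau}&\le p^{1/\tau}\max_i\mom{X_i}{\tau},\label{eq:sum}
\end{align}
by H\"older's inequality and by the subadditivity of $x\mapsto x^\tau$.

The idea is as follows. At a scale $M$ times larger than $L$, the function $g$
is bounded by products of $M$ factors $g_L$ and $M$ resolvent norms. We
separate these factors by \eqref{eq:holder}. This preserves the rate of
exponential decay, but lowers the order $\tau$ of the moment. If nothing were
known about the dependence between the factors $g_L$, the order would have to
be divided by more than $M$, and the resulting bound would say nothing about
probabilities. A gain on \emph{one pair} of factors, the first and the last,
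reduces the divisor to $M-\frac14$. Then $\tau L$ grows geometrically, which is
enough.

There are thus no singular, resonant or tunneling boxes in the induction, no
separable pairs, and no separate induction in the number of particles. The
volume-independent a priori bounds and the eigenfunction correlators of the
FMM are not needed either.

Several ingredients are borrowed. Fractional moments go back to Aizenman and
Molchanov \cite{AM93}. The closest relatives of our recursion are the rescaling
inequalities of \cite{AW09,FW15} and the fixed-energy MSA of
\cite{Sp88,C08,C14}. Geometrically growing scales are used in \cite{GK01}.
Fully and partially interactive boxes, and the tensor decomposition of the
latter, come from \cite{CS09}. The passage from fixed to variable energy, by
integration over the energy and a two-volume Wegner bound, follows
\cite{ETV10}. In its usual form it loses the exponential rate unless the
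probability bounds are exponential; see \cite[Section 4.4]{CS17}. We avoid the
loss by integrating over complex energies and using subharmonicity, a familiar
tool of the FMM \cite{ASFH01}. We have not found in the literature the device
of letting the order of the moment decrease with the scale.

\subsection{Admissible energies and moment estimates}

For an $n$-particle box $\BL=\BL_L(\B{u})$, let $E^0(\BL)$ be the lowest
Dirichlet eigenvalue of the nonrandom operator $\B{H}_0^{(n)}$ in the slightly
larger box $\BL_{L+1}(\B{u})$. By the min-max principle,
$\B{H}_{\BL}\ge E^0(\BL)\ge0$, and $\bar E:=2+\sup_{\BL}E^0(\BL)$ is finite.
Comparison with the Dirichlet Laplacian gives
\begin{equation}\label{eq:weyl}
\B{H}_{\BL_L(\B{u})}\ \text{has at most $CL^{Nd}$ eigenvalues in }
(-\infty,\bar E+1],
\end{equation}
counted with multiplicity. Let $\eta\in(0,1]$ be a parameter.

\begin{definition}[Admissible energies]
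A number $z\in\D{C}$ is \emph{admissible} for $\BL$ if
$\re z\le E^0(\BL)+\eta$.
\end{definition}

Dirichlet eigenvalues decrease when the domain grows. Hence an energy
admissible for $\BL$ is admissible for every sub-box of $\BL$, and every $z$
with $\re z\le E^0+\eta$ is admissible for all $N$-particle boxes.

Set $M=6N+1$ and $\rho=M-\frac14$. Given an integer
$L_0\ge\max\{M,\mathrm{r}_0+2R+2\}$, define the scales and the orders of the
moments by
\begin{equation}\label{eq:scales}
L_{k+1}=ML_k+1,\qquad\tau_{k,n}=\frac{b}{8M}\,2^{-n}\rho^{-k},\qquad k\ge0.
\end{equation}
Note that $M^kL_0\le L_k\le2M^kL_0$. The whole induction concerns the numbers
\begin{equation}\label{eq:beta}
\beta_k=\max\Bigl\{\ee^{-L_k},\
\sup_{n,\B{u},z}\mom{g_{L_k}(\B{u};z)}{\tau_{k,n}}\Bigr\},
\end{equation}
where the supremum is over $1\le n\le N$, $\B{u}\in\D{Z}^{nd}$ and all $z$
admissible for $\BL_{L_k}(\B{u})$. Assertions (i) and (ii) of Theorem
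\ref{thm:main} follow from the next two theorems.

\begin{theorem}\label{thm:two}
Suppose that, for some $L_0$, $\eta$ and $m>0$, we have
$\beta_k\le\ee^{-mL_k}$ for all $k\ge0$. Then assertions {\rm(i)} and
{\rm(ii)} of Theorem \ref{thm:main} hold with $\eta^*=\eta/2$ and
$m^*=m/(15M)$.
\end{theorem}

\begin{theorem}\label{thm:three}
There exist $L_0$, $\eta$ and $m>0$ such that $\beta_k\le\ee^{-mL_k}$ for all
$k\ge0$.
\end{theorem}

\subsection{Comments on the structure of the paper}

\begin{itemize}
\item Section \ref{sec:res} contains the deterministic estimates.
\item Sections \ref{sec:ind} and \ref{sec:pairs} prove Theorem \ref{thm:three}.
\item Section \ref{sec:loc} proves Theorem \ref{thm:two}.
\item Section \ref{sec:app} is an appendix proving Theorem \ref{thm:main}(iii).
\end{itemize}
No result about random operators is assumed. Besides textbook facts, we quote
two classical results on the operator $-\frac12\B{\Delta}+W$ with bounded real
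$W$.

\emph{Harnack's inequality} \cite[Theorem 8.20 and Corollary 8.21]{GT}. A
positive solution of $(-\frac12\B{\Delta}+W)\phi=0$ in $\BL_{h+1}(\B{v})$
satisfies $\sup\phi\le c\inf\phi$ on $\BL_h(\B{v})$, where $c$ depends only on
$h$, the dimension and a bound for $\norm{W}_\infty$.

\emph{Generalized eigenfunctions} \cite[Section C.5]{Si82}. For spectrally
almost every $E$, the equation $(-\frac12\B{\Delta}+W)\psi=E\psi$ has a nonzero
solution $\psi\in H^1_{\mathrm{loc}}$ in the whole space such that
$\norm{\one_{\B{C}(\B{u})}\psi}$ is polynomially bounded in $\B{u}$. Any such
solution is called a generalized eigenfunction.

%=====================================================================
\section{Resolvent inequalities}\label{sec:res}

\subsection{Two standard bounds}

Let $\psi\in H^1(\BL)$ be a weak solution of $(\B{H}-z)\psi=f\in L^2(\BL)$, and
let $\zeta$ be a real Lipschitz function with $\zeta\psi\in H^1_0(\BL)$. Test
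the equation against $\zeta^2\psi$ and use
$\abs{\nabla(\zeta\psi)}^2=\re\nabla(\zeta^2\bar\psi)\cdot\nabla\psi
+\abs{\psi\nabla\zeta}^2$. This gives, in the sense of quadratic forms,
\begin{equation}\label{eq:id}
\bigl(\zeta\psi,(\B{H}_{\BL}-\re z)\zeta\psi\bigr)
=\tfrac12\norm{\psi\nabla\zeta}^2+\re(\zeta\psi,\zeta f).
\end{equation}
This identity yields the Combes--Thomas estimate \cite{CT73} and the geometric
resolvent inequality (cf.\ \cite{St01}) in the forms we need.

\begin{lemma}\label{lem:CT}
Let $\BL=\BL_L(\B{u})$. If $\B{H}_{\BL}\ge\re z+\delta$ with $\delta>0$, then
$g_L(\B{u};z)\le2\delta^{-1}\ee^{-\sqrt\delta\,(L-2)}$.
\end{lemma}

\begin{proof}
Let $f$ vanish outside $\BL^{\out}$. Apply \eqref{eq:id} to
$\psi=\B{G}_{\BL}(z)f$ and
$\zeta(\B{x})=\ee^{-\sqrt\delta\,\abs{\B{x}-\B{u}}}$. Since
$\abs{\nabla\zeta}^2\le\delta\zeta^2$, we get
$\frac\delta2\norm{\zeta\psi}\le\norm{\zeta f}$. Finally,
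$\zeta\ge\ee^{-\sqrt\delta}$ on $\B{C}(\B{u})$ and
$\zeta\le\ee^{-\sqrt\delta\,(L-1)}$ on $\BL^{\out}$.
\end{proof}

\begin{lemma}\label{lem:GRI}
Let $\BL=\BL_L(\B{u})$, $\re z\le\bar E$ and $z\notin\sigma(\B{H}_{\BL})$. If
$\psi\in H^1(\BL)$ solves $(\B{H}-z)\psi=0$ in $\BL$, then
\begin{align}
\norm{\one_{\B{C}(\B{u})}\psi}
&\le C\,g_L(\B{u};z)\,\norm{\one_{\BL^{\out}}\psi},\label{eq:GRI1}\\
\norm{\one_{\BL_{L-1}(\B{u})}\psi}
&\le C\,\norm{\B{G}_{\BL}(z)}\,\norm{\one_{\BL^{\out}}\psi}.\label{eq:GRI2}
\end{align}
\end{lemma}

\begin{proof}
Take a smooth $\theta$ equal to $1$ for $\abs{\B{x}-\B{u}}\le L-\frac23$ and to
$0$ for $\abs{\B{x}-\B{u}}\ge L-\frac13$. Take a smooth $\zeta$ with compact
support in $\BL^{\out}$ and equal to $1$ on $\supp\nabla\theta$. Both can be
chosen with $C^2$-norms bounded independently of $L$. Then
$\theta\psi=\B{G}_{\BL}(z)\one_{\BL^{\out}}f$, where
$f=-\nabla\theta\cdot\nabla\psi-\frac12\psi\B{\Delta}\theta$. Since
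$U+\B{V}\ge0$, identity \eqref{eq:id} for the homogeneous equation gives
\[
\norm{\nabla(\zeta\psi)}^2\le2\bar E\norm{\zeta\psi}^2
+\norm{\psi\nabla\zeta}^2.
\]
Hence $\norm{f}\le C\norm{\one_{\BL^{\out}}\psi}$. Both claims follow, because
$\theta=1$ on $\BL_{L-1}(\B{u})$.
\end{proof}

\subsection{The scaling step inequality}

\begin{lemma}\label{lem:scale}
Let $L\ge2$ and $\re z\le\bar E$, and suppose that $z$ is not an eigenvalue of
$\B{H}_{\BL}$ for any box $\BL\subseteq\BL_{ML+1}(\B{u})$. Then
\begin{equation}\label{eq:scale}
g_{ML+1}(\B{u};z)\le C\prod_{i=1}^{M}\norm{\B{G}_{\BL_{iL+1}(\B{u})}(z)}\
\prod_{i=0}^{M-1}\Biggl(\,\sum_{\B{w}\in\D{Z}^{nd}:\,\abs{\B{w}-\B{u}}=iL}
g_L(\B{w};z)\Biggr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\BL=\BL_{ML+1}(\B{u})$ and $\psi=\B{G}_{\BL}(z)\one_{\BL^{\out}}f$, where
$\norm{f}=1$. Then $(\B{H}-z)\psi=0$ in $\BL_{ML}(\B{u})$. Write
$\varPsi(r)=\norm{\one_{\BL_r(\B{u})}\psi}$. By \eqref{eq:GRI1} and by the
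definition of $\psi$,
\[
\varPsi(1)\le Cg_L(\B{u};z)\varPsi(L),\qquad
\varPsi(ML)\le\norm{\B{G}_{\BL}(z)}.
\]
Let $r=iL$ with $1\le i\le M-1$. The outer layer of $\BL_{r+1}(\B{u})$ is
covered by the cells $\B{C}(\B{w})$ with $\abs{\B{w}-\B{u}}=r$. Apply
\eqref{eq:GRI2} in $\BL_{r+1}(\B{u})$, and then \eqref{eq:GRI1} in each of the
boxes $\BL_L(\B{w})\subset\BL_{r+L}(\B{u})$. We obtain
\[
\varPsi(r)\le C\norm{\B{G}_{\BL_{r+1}(\B{u})}(z)}
\sum_{\abs{\B{w}-\B{u}}=r}g_L(\B{w};z)\ \varPsi(r+L).
\]
Chain these inequalities and take the supremum of $\varPsi(1)$ over $f$.
\end{proof}

%=====================================================================
\section{The induction scheme}\label{sec:ind}

\subsection{Wegner-type bounds}

We use Stollmann's monotonicity argument \cite{St00}, which was applied to the
present model in \cite{BCSS-W}. As in \cite{KN15}, it suffices to average over
the amplitudes in the box of one particle.

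\begin{lemma}\label{lem:wegner}
Let $\BL=\BL_L(\B{u})$ be an $n$-particle box, $1\le j\le n$, and
$S=\varLambda_L(u_j)\cap\D{Z}^d$. For all $E\le\bar E$ and $\epsilon>0$,
\begin{equation}\label{eq:wegner}
\D{P}\bigl\{\dist(E,\sigma(\B{H}_{\BL}))<\epsilon\bigm|
\mathrm{V}_s,\ s\notin S\bigr\}\le CL^{2Nd}\epsilon^b.
\end{equation}
Consequently, for $L\ge2$ and $\re z\le\bar E$,
\begin{equation}\label{eq:apriori}
\mom{\norm{\B{G}_{\BL}(z)}}{b/2}\le L^C.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\epsilon<\frac12$. Fix the amplitudes outside $S$, and let
$\lambda$ be the $i$-th eigenvalue of $\B{H}_{\BL}$. It is a nondecreasing
function of each amplitude. Raise the amplitudes $\mathrm{V}_s$, $s\in S$, by
$2\epsilon$, one at a time and in a fixed order. By (E4), this raises $\lambda$
by at least $2\epsilon$ in total. So if $\abs{\lambda-E}<\epsilon$ at the
start, then at some step $s$ the eigenvalue passes from $(-\infty,E+\epsilon)$
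to $[E+\epsilon,\infty)$. For a given $s$ and given values of the other
amplitudes, monotonicity shows that this confines $\mathrm{V}_s$ to an interval
of length $2\epsilon$. Thus $\abs{\lambda-E}<\epsilon$ has conditional
probability at most $(2L)^da(2\epsilon)^b$. By \eqref{eq:weyl}, only the
indices $i\le CL^{Nd}$ contribute, and \eqref{eq:wegner} follows.

Since $\norm{\B{G}_{\BL}(z)}\le1/\dist(\re z,\sigma(\B{H}_{\BL}))$, we deduce
that $\D{P}\{\norm{\B{G}_{\BL}(z)}^{b/2}>y\}\le CL^{2Nd}y^{-2}$. Integration
over $y\ge1$ gives \eqref{eq:apriori}.
\end{proof}

In particular, a fixed $z$ with $\re z\le\bar E$ is almost surely not an
eigenvalue of any $\B{H}_{\BL}$.

\subsection{The initial step}

\begin{theorem}\label{thm:initial}
For every $q>0$ there exist $L_0$ and $\eta$ such that $\beta_0\le L_0^{-q}$.
\end{theorem}

\begin{proof}
This is a Lifshits-tail argument, in which the ground state transform (cf.\
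\cite{KS87}) takes care of $U$. Let $h$ be a positive integer, let $L=L_0$ be a
large multiple of $h$, and let $\BL=\BL_L(\B{u})$ be an $n$-particle box. Cut
each $\varLambda_L(u_j)$, up to a null set, into boxes of radius $h$, called
tiles. Their products form a tiling of $\BL$. Let $\mathcal A$ be the event
that every tile of $\varLambda_L(u_1)$ contains a site $s$ with
$\mathrm{V}_s\ge1/L$. A tile contains at least $h$ sites, so (E1) and (E2) give
\begin{equation}\label{eq:A}
\D{P}(\mathcal A^{\mathrm c})\le L^d(aL^{-b})^h.
\end{equation}

Suppose that $\mathcal A$ occurs. Then every tile $\B{T}$ of $\BL$ contains a
cell $\B{C}$ on which $\B{V}\ge1/L$. Below, $c_h\ge1$ denotes constants
depending only on $h$ and the model. For a real Lipschitz function $\zeta$,
Poincar\'e's inequality gives
\[
\int_{\B{T}}\zeta^2
\le c_h\Bigl(\int_{\B{T}}\tfrac12\abs{\nabla\zeta}^2+\int_{\B{C}}\zeta^2\Bigr)
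\le c_hL\int_{\B{T}}\bigl(\tfrac12\abs{\nabla\zeta}^2+\B{V}\zeta^2\bigr).
\]
Let $\phi$ be the Dirichlet ground state of $\B{H}_0^{(n)}$ in
$\BL_{L+1}(\B{u})$. It is positive and of class $C^1$ in this open box, and its
eigenvalue is $E^0(\BL)\in[0,\bar E]$. By Harnack's inequality, we may insert
the weight $\phi^2$ in the first and last integrals above, at the cost of
increasing $c_h$. Sum over the tiles, and use \eqref{eq:id} with $\psi=\phi$,
$z=E^0(\BL)$ and $f=\B{V}\phi$. For $\zeta$ with compact support in $\BL$, we
obtain
\[
\norm{\zeta\phi}^2
\le c_hL\int_{\BL}\bigl(\tfrac12\abs{\nabla\zeta}^2+\B{V}\zeta^2\bigr)\phi^2
=c_hL\,\bigl(\zeta\phi,(\B{H}_{\BL}-E^0(\BL))\zeta\phi\bigr).
\]
Every real function in $C_c^\infty(\BL)$ has the form $\zeta\phi$. Hence, on
$\mathcal A$,
\[
\B{H}_{\BL}\ge E^0(\BL)+2\eta,\qquad\text{where }\eta:=(2c_hL)^{-1}.
\]

Let $z$ be admissible for $\BL$, with this $\eta$, and write $g=g_L(\B{u};z)$.
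On $\mathcal A$ we use Lemma \ref{lem:CT} with $\delta=\eta$. On
$\mathcal A^{\mathrm c}$ we use $g\le\norm{\B{G}_{\BL}(z)}$, together with
\eqref{eq:holder}, \eqref{eq:apriori} and \eqref{eq:A}. This gives
\[
\one_{\mathcal A}\,g\le4c_hL\,\ee^{-(L-2)/\sqrt{2c_hL}},\qquad
\mom{\one_{\mathcal A^{\mathrm c}}\,g}{b/4}\le a^{2h/b}L^{C-2h},
\]
where $C$ does not depend on $h$. Choose $h$ with $2h\ge C+q+1$. By
\eqref{eq:sum}, for all large $L$ we have $\mom{g}{b/4}\le L^{-q}$, uniformly
in $n$, $\B{u}$ and $z$, and also $\ee^{-L}\le L^{-q}$. Since
$\tau_{0,n}\le b/4$, the theorem follows.
\end{proof}

\subsection{The inductive step}

\begin{theorem}\label{thm:step}
There is a constant $K>0$, independent of $L_0$ and $\eta$, such that
\begin{equation}\label{eq:step}
\beta_{k+1}\le L_k^{K\rho^k}\beta_k^{\,M}\qquad\text{for all }k\ge0.
\end{equation}
\end{theorem}

Theorem \ref{thm:step} is proved in Section \ref{sec:pairs}. We first show that
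it suffices.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Since $L_k\le2M^kL_0\le L_0^{k+2}$, Eqn \eqref{eq:step} implies
\[
M^{-k-1}\ln\beta_{k+1}\le M^{-k}\ln\beta_k+K(k+2)(\rho/M)^k\ln L_0.
\]
As $\rho<M$, the number $q=1+K\sum_{k\ge0}(k+2)(\rho/M)^k$ is finite. Choose
$L_0$ and $\eta$ for this $q$ by Theorem \ref{thm:initial}. Summation gives
$M^{-k}\ln\beta_k\le-\ln L_0\le-1$ for all $k$. Hence
$\beta_k\le\ee^{-M^k}\le\ee^{-mL_k}$ with $m=1/(2L_0)$.
\end{proof}

%=====================================================================
\section{Partially and fully interactive boxes}\label{sec:pairs}

In this section $k\ge0$ and $n\le N$ are fixed, and we write $L=L_k$ and
$\tau=\tau_{k,n}$.

\begin{definition}[Interactive boxes]
An $n$-particle box $\BL_L(\B{u})$ is \emph{partially interactive} (PI) if
there is a non-empty proper subset $\mathcal J\subset\{1,\dots,n\}$ such that
$\abs{u_i-u_j}\ge3L$ for all $i\in\mathcal J$, $j\notin\mathcal J$. Otherwise
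it is \emph{fully interactive} (FI).
\end{definition}

\subsection{Partially interactive boxes}

For a PI box, $\beta_k$ controls a moment of twice the usual order. This is the
purpose of the factor $2^{-n}$ in \eqref{eq:scales}.

\begin{lemma}\label{lem:PI}
If $\BL=\BL_L(\B{u})$ is {\rm PI} and $z$ is admissible for $\BL$, then
$\mom{g_L(\B{u};z)}{2\tau}\le L^{C/\tau}\beta_k$.
\end{lemma}

\begin{proof}
Split the particles according to $\mathcal J$, so that $\BL=\BL'\times\BL''$
with $\BL'=\BL_L(\B{u}')$ and $\BL''=\BL_L(\B{u}'')$. Since
$L\ge\mathrm{r}_0+2$, condition (I2) applies throughout $\BL_{L+1}(\B{u})$.
Hence
\[
\B{H}_{\BL}=\B{H}_{\BL'}\otimes\one+\one\otimes\B{H}_{\BL''},\qquad
E^0(\BL)=E^0(\BL')+E^0(\BL'').
\]
Since $L\ge2R$, the operators $\B{H}_{\BL'}$ and $\B{H}_{\BL''}$ are
independent, by \eqref{eq:local}.

In an eigenbasis of $\B{H}_{\BL''}$, the resolvent $\B{G}_{\BL}(z)$ is the
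direct sum of the operators $\B{G}_{\BL'}(z-\lambda)$ with
$\lambda\in\sigma(\B{H}_{\BL''})$. The same holds with the two factors
exchanged. The layer $\BL^{\out}$ is the union of $(\BL')^{\out}\times\BL''$
and $\BL'\times(\BL'')^{\out}$. Therefore, almost surely,
\begin{equation}\label{eq:tensor}
g_L(\B{u};z)\le\sup_{\lambda\in\sigma(\B{H}_{\BL''})}g_L(\B{u}';z-\lambda)
+\sup_{\lambda\in\sigma(\B{H}_{\BL'})}g_L(\B{u}'';z-\lambda).
\end{equation}

Consider the first supremum; the second is treated in the same way. If
$\lambda>\bar E+1$, then $\re(z-\lambda)\le-1$, and Lemma \ref{lem:CT} gives
the nonrandom bound $g_L(\B{u}';z-\lambda)\le2\ee^{2-L}\le C\beta_k$. By
\eqref{eq:weyl}, it remains to consider the first $CL^{Nd}$ eigenvalues of
$\B{H}_{\BL''}$. Let $\lambda$ be the $i$-th one. It is independent of
$\B{H}_{\BL'}$, and $z-\lambda$ is admissible for $\BL'$ because
$\lambda\ge E^0(\BL'')$. The box $\BL'$ has $n'<n$ particles, so
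$2\tau\le\tau_{k,n'}$. Conditioning on $\lambda$, we get
$\mom{g_L(\B{u}';z-\lambda)}{2\tau}\le\beta_k$. The lemma now follows from
\eqref{eq:sum}.
\end{proof}

\subsection{Pairs of distant boxes}

For a product of two factors $g_L$, H\"older's inequality alone controls the
moment of order $\tau/2$. For distant boxes one can do better.

\begin{lemma}\label{lem:pair}
Let $\abs{\B{u}-\B{v}}\ge6NL$, and let $z$ be admissible for the $n$-particle
boxes $\BL_L(\B{u})$ and $\BL_L(\B{v})$. Then
\[
\mom{g_L(\B{u};z)\,g_L(\B{v};z)}{2\tau/3}\le L^{C/\tau}\beta_k^2.
\]
\end{lemma}

\begin{proof}
If one of the boxes is PI, use Lemma \ref{lem:PI} and \eqref{eq:holder} with
$\frac3{2\tau}=\frac1{2\tau}+\frac1\tau$.

Suppose that both are FI. The graph joining $i$ to $j$ when
$\abs{u_i-u_j}<3L$ is connected, so $\abs{u_i-u_j}\le3(N-1)L$ for all $i,j$.
The same holds for $\B{v}$. As $\abs{u_l-v_l}\ge6NL$ for some $l$, we find that
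$\abs{u_i-v_j}\ge6L\ge2(L+R)$ for all $i,j$. By \eqref{eq:local} the two
factors are independent, and
$\mom{g_L(\B{u};z)\,g_L(\B{v};z)}{\tau}\le\beta_k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

Let $z$ be admissible for the $n$-particle box $\BL_{L_{k+1}}(\B{u})$, and
hence for all its sub-boxes. Expand the product in \eqref{eq:scale}. Almost
surely, $g_{L_{k+1}}(\B{u};z)$ is bounded by a sum of at most $L^C$ terms of
the form
\[
X=C\,\bigl[g_L(\B{w}_0;z)\,g_L(\B{w}_{M-1};z)\bigr]\
\prod_{i=1}^{M-2}g_L(\B{w}_i;z)\
\prod_{i=1}^{M}\norm{\B{G}_{\BL_{iL+1}(\B{u})}(z)},
\]
where $\B{w}_0=\B{u}$ and $\abs{\B{w}_{M-1}-\B{u}}=(M-1)L=6NL$. We apply
\eqref{eq:holder}, giving the order $2\tau/3$ to the bracket, the order $\tau$
to each of the other factors $g_L$, and the order $b/2$ to each resolvent norm.
This is allowed because $\tau\le b/(8M)$, so that
\[
\frac3{2\tau}+\frac{M-2}{\tau}+\frac{2M}{b}
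\le\frac{M-\frac14}{\tau}=\frac1{\tau_{k+1,n}}.
\]
By Lemma \ref{lem:pair}, Eqn \eqref{eq:beta} and Eqn \eqref{eq:apriori}, we get
$\mom{X}{\tau_{k+1,n}}\le L^{C/\tau}\beta_k^M$. By \eqref{eq:sum}, the same
bound holds for $g_{L_{k+1}}(\B{u};z)$, with a larger $C$. Finally,
$1/\tau\le C\rho^k$ and $\ee^{-L_{k+1}}\le\beta_k^M$. This proves
\eqref{eq:step}. \qed

%=====================================================================
\section{From moment bounds to localization. Proof of Theorem \ref{thm:two}}
\label{sec:loc}

In this section all boxes are $N$-particle boxes. Put $I=[E^0,E^0+\eta/2]$ and
\[
\sigma_k(\B{v})=\sigma\bigl(\B{H}_{\BL_{L_k}(\B{v})}\bigr),\qquad
\tau_k=\tau_{k,N},\qquad\delta_k=\ee^{-m\tau_kL_k/6}.
\]
Since $\tau_kL_k\ge\tau_0(M/\rho)^k$, the numbers $\delta_k$ tend to zero
faster than any power of $1/L_k$. We consider only $k$ so large that
$\delta_k\le\eta/2$.

\subsection{Bounds for all energies in $I$}

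\begin{lemma}\label{lem:all}
Almost surely, the following holds for all large $k$ and all $E\in I$.
\begin{enumerate}[\rm(a)]
\item If $\abs{\B{v}}\le4L_{k+1}$ and $\dist(E,\sigma_k(\B{v}))\ge\delta_k$,
then $g_{L_k}(\B{v};E)\le\ee^{-mL_k/2}$.
\item If $\abs{\B{u}}\le L_k$ and $4L_k\le\abs{\B{v}}\le4L_{k+1}$, then
$\dist(E,\sigma_k(\B{u}))\ge\delta_k$ or $\dist(E,\sigma_k(\B{v}))\ge\delta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $L_k^C$ choices of $\B{u}$ and $\B{v}$. By the
Borel--Cantelli lemma, it suffices to show that, for each choice, the
probability of a failure at some $E\in I$ is at most $L_k^C\delta_k^b$.

(a) All points of $D=\{z\in\D{C}:\dist(z,I)<\eta/2\}$ are admissible. Let
\[
Y=\int_Dg_{L_k}(\B{v};z)^{\tau_k}\,\mathrm{d}^2z,
\]
where $\mathrm{d}^2z$ is the area element. By Fubini's theorem,
$\D{E}Y\le C\beta_k^{\tau_k}\le C\delta_k^6$. Hence $Y\le\delta_k^5$ outside an
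event of probability at most $C\delta_k$. If $E\in I$ and
$\dist(E,\sigma_k(\B{v}))\ge\delta_k$, the resolvent is holomorphic in the disc
$\abs{z-E}<\delta_k$, which lies in $D$. For a holomorphic function $F$, the
function $\abs{F}^{\tau_k}$ is subharmonic, so its value at the centre of a
disc is at most its mean over the disc. Apply this to
$F(z)=(f_1,\one_{\B{C}(\B{v})}\B{G}_{\BL}(z)\one_{\BL^{\out}}f_2)$, with
$\BL=\BL_{L_k}(\B{v})$, and take the supremum over unit vectors $f_1,f_2$. When
$Y\le\delta_k^5$, we obtain
\[
g_{L_k}(\B{v};E)^{\tau_k}\le\frac{Y}{\pi\delta_k^2}\le\delta_k^3
=\ee^{-\tau_kmL_k/2}.
\]

(b) Choose $j$ with $\abs{v_j}\ge4L_k$, and condition on the amplitudes outside
$\varLambda_{L_k}(v_j)$. By \eqref{eq:local}, this fixes $\sigma_k(\B{u})$. If
(b) fails, then a point of $\sigma_k(\B{u})\cap(-\infty,\bar E]$ lies at
distance less than $2\delta_k$ from $\sigma_k(\B{v})$. By \eqref{eq:weyl} and
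\eqref{eq:wegner}, this has probability at most $CL_k^{3Nd}\delta_k^b$.
\end{proof}

\subsection{Decay of generalized eigenfunctions}

We conclude as in \cite{DK89}. Fix $\omega$ for which Lemma \ref{lem:all}
holds. Let $\psi$ be a generalized eigenfunction of $\B{H}^{(N)}(\omega)$ with
energy $E\in I$. By Lemma \ref{lem:all}(a), Eqn \eqref{eq:GRI1} and the
polynomial bound on $\psi$, for all large $k$ and all
$\abs{\B{v}}\le4L_{k+1}$,
\begin{equation}\label{eq:decay}
\dist(E,\sigma_k(\B{v}))\ge\delta_k\quad\Longrightarrow\quad
\norm{\one_{\B{C}(\B{v})}\psi}\le\ee^{-mL_k/3}.
\end{equation}
Choose $\B{u}$ with $\one_{\B{C}(\B{u})}\psi\ne0$. For all large $k$ we have
$\abs{\B{u}}\le L_k$, and the conclusion of \eqref{eq:decay} is false for
$\B{v}=\B{u}$. Hence $\dist(E,\sigma_k(\B{u}))<\delta_k$. By Lemma
\ref{lem:all}(b), the premise of \eqref{eq:decay} then holds whenever
$4L_k\le\abs{\B{v}}\le4L_{k+1}$. These annuli cover all large $\abs{\B{v}}$,
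and $4L_{k+1}\le5ML_k$. Therefore
\[
\norm{\one_{\B{C}(\B{v})}\psi}\le\ee^{-m\abs{\B{v}}/(15M)}
\qquad\text{for all large }\abs{\B{v}}.
\]

Every eigenfunction is a generalized eigenfunction, so (ii) is proved.
Moreover, every generalized eigenfunction with energy in $I$ is square
integrable. Thus spectrally almost every $E\in I$ is an eigenvalue. There are
only countably many eigenvalues, and (i) follows. \qed

%=====================================================================
\section{Appendix. Proof of Theorem \ref{thm:main}(iii)}\label{sec:app}

Let $e_0=\inf\sigma(\B{H}_0^{(1)})$. By (I1) and (E1),
$\B{H}^{(N)}(\omega)\ge E^0\ge Ne_0$. It therefore suffices to show that, for
each $\epsilon>0$, almost surely
$\inf\sigma(\B{H}^{(N)}(\omega))\le N(e_0+2\epsilon)$.

For a large integer $r$ there are functions
$\zeta_v\in C_c^\infty(\varLambda_r(v))$, $v\in r\D{Z}^d$, with
$\sum_v\zeta_v^2=1$ and $\sum_v\abs{\nabla\zeta_v}^2\le\epsilon$. They satisfy
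the localization formula
\[
\B{H}_0^{(1)}=\sum_v\zeta_v\B{H}_0^{(1)}\zeta_v
-\frac12\sum_v\abs{\nabla\zeta_v}^2.
\]
We claim that the lowest Dirichlet eigenvalue of $\B{H}_0^{(1)}$ in
$\varLambda_r(v)$ is below $e_0+\epsilon$ for infinitely many $v$. Otherwise
the formula would give $\B{H}_0^{(1)}+\epsilon\one_A\ge e_0+\epsilon/2$ for a
bounded set $A$. Since $\one_A$ is relatively compact, Weyl's theorem would
exclude $e_0$ from the essential spectrum, contrary to the hypothesis.

Among these boxes, select infinitely many at mutual distances greater than
$\mathrm{r}_0+2R$. The events $\{V\le\epsilon\text{ on }\varLambda_r(v)\}$ for
the selected boxes are independent. By (E1) and (E3), their probabilities have
a common positive lower bound. So, almost surely, at least $N$ of them occur.
On the product of these $N$ boxes, $U(\B{x})=\sum_j\varPhi^{(1)}(x_j)$ by (I2).
The tensor product of the $N$ Dirichlet ground states is then a trial function
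with energy at most $N(e_0+2\epsilon)$. \qed

%=====================================================================
\end{document}
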